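\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Extreme points in the James space]{Short proofs for the extreme points of the James space and its dual spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bellenot's theorem that a unit vector of the James space $J$ is an extreme point of $B_J$ exactly when its $\ell_2$-norm is one. It rests on an elementary inequality for two intervals with one common point, and it needs neither norming partitions nor compactness. The same argument applies to $J^{**}$. We also give a short proof, without representing measures, of the description of the extreme points of $B_{J^*}$ due to Argyros and Gonz\'alez.
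\end{abstract}

\maketitle

\section{Introduction}

In 1950 R.C. James \cite{J} found a Banach space of codimension one in its bidual. We work with the model of this space in which the unit vectors $(e_n)$ form a boundedly complete basis. For a real sequence $x$ and a finite interval $I$ of $\N$ put $I^*(x)=\sum_{k\in I}x(k)$. Then $J$ consists of the sequences for which
\begin{equation}\label{eq:norm}
\|x\|_J=\sup\Bigl\{\Bigl(\sum_{i=1}^m I_i^*(x)^2\Bigr)^{1/2}: I_1,\dots,I_m\text{ disjoint finite intervals}\Bigr\}
\end{equation}
is finite. The extreme points of the unit balls of $J$, $J^{**}$ and $J^*$ were characterized in the paper \cite{AG} of S.A. Argyros and M. Gonz\'alez. Our aim is to give simpler proofs of all three characterizations.

Section \ref{s:prelim} collects the elementary facts that we use. In Section \ref{s:J} we prove that
\[
x\in\Ext(B_J)\iff \|x\|_J=\|x\|_2=1\qquad\text{(Theorem \ref{t:J})}.
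\]
As explained in \cite{AG}, this goes back to S. Bellenot \cite{B}, who worked with the variation norm and an algorithm for maximal paths in graphs. The proof in \cite{AG} first shows by compactness that the supremum in \eqref{eq:norm} is attained by a possibly infinite partition. It then establishes sign rules for these norming partitions, shows that two of them never cross and have a norming common refinement, and passes to a limit of successive refinements. More recently Argyros \cite{A} gave a short proof that $x\in S_J$ is extreme if and only if it is separated, meaning that norming partitions separate the points of its range. That proof also uses the existence of norming partitions, and for the equality $\|x\|_J=\|x\|_2$ it refers to \cite{AG}.

We replace the whole theory of norming partitions by the inequality
\[
\|x|_{[1,n]}\|_J^2+\|x|_{[n,\infty)}\|_J^2\le\|x\|_J^2+x(n)^2\qquad\text{(Lemma \ref{l:overlap})},
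\]
where $x|_A$ is $x$ multiplied by the indicator function of $A$. It holds for all $x\in J$ and $n\in\N$, because three real numbers with non-negative product cannot all be negative. Its proof is an exchange argument of the kind familiar from quadrangle (Monge) inequalities, and a related computation underlies the non-crossing result of \cite{AG}. The theorem follows by a telescoping sum, once we perturb $x$ along $e_n-e_{n+1}$ as is done in \cite{AG} and \cite{A}.

In Section \ref{s:bidual} we derive the formula of \cite{AG} for the norm of $J^{**}$ from the classical description of the bidual of a space with a shrinking basis. The proof for $J$ then gives the extreme points of $B_{J^{**}}$ (Theorem \ref{t:bidual}).

Section \ref{s:dual} concerns $J^*$. The extreme points of $B_{J^*}$ are the functionals $\sum_i\alpha_iI_i^*$ with non-zero coefficients such that $\sum_i\alpha_ie_i\in\Ext(B_J)$ and the successive intervals $I_i$ leave no gaps (Theorem \ref{t:dual}). From \cite{AG} we keep the use of Milman's theorem, the argument that excludes gaps, the face $E_0$ defined below, and the idea of working from left to right. The analysis of that face and of Choquet measures on it is replaced by one inequality (Lemma \ref{l:end}) and the standard device of minimizing one coordinate at a time. The bidual is not needed for this part.

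No result of \cite{A}, \cite{AG} or \cite{B} is used in the proofs.

\section{Preliminaries}\label{s:prelim}

\subsection{Elementary properties of $J$}
The following facts come directly from \eqref{eq:norm}.
\begin{enumerate}
\item[(J1)] We have $\|x\|_2\le\|x\|_J$, and $B_J$ is closed under coordinatewise limits. For an interval $I$, the norm $\|x|_I\|_J$ can be computed using only subintervals of $I$.
\item[(J2)] If $x\in J$ then $\|x|_{(n,\infty)}\|_J\to0$; otherwise we could join arbitrarily many disjoint families, each contributing a fixed amount to \eqref{eq:norm}. So $(e_n)$ is a basis and $I^*(x)$ makes sense for infinite $I$. Allowing infinite intervals or infinite families in \eqref{eq:norm} does not change the supremum.
\item[(J3)] Inserting or deleting zero coordinates does not change the norm. If $I_1<I_2<\cdots$ is a finite or infinite partition of $\N$ into intervals, then $\|\sum_iI_i^*(x)e_i\|_J\le\|x\|_J$, since a union of consecutive $I_i$ is an interval.
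\end{enumerate}

\subsection{Notation}
Scalars are real. We write $B_X$ and $S_X$ for the unit ball and sphere of $X$, $\Ext(C)$ for the set of extreme points of a convex set $C$, and $\supp(x)=\{n:x(n)\ne0\}$. A \emph{family} is a collection $\mc I$ of pairwise disjoint non-empty intervals, and
\[
\|x\|_{\mc I}^2=\sum_{I\in\mc I}I^*(x)^2.
\]
When a family is written as $\{I_i\}_{i\in F}$, the set $F$ is $\N$ or $\{1,\dots,d\}$ and the intervals are listed from left to right.

A \emph{face} of $C$ is a convex subset containing the endpoints of each segment of $C$ whose interior it meets. A face of a face is a face, an intersection of faces is a face, and the points where a linear functional attains its minimum or its maximum on $C$ form a face.

\section{The extreme points of $B_J$}\label{s:J}

\subsection{An inequality for overlapping intervals}

\begin{lemma}\label{l:overlap}
For all $x\in J$ and $n\in\N$,
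\[
\|x|_{[1,n]}\|_J^2+\|x|_{[n,\infty)}\|_J^2\le\|x\|_J^2+x(n)^2.
\]
\end{lemma}

\begin{proof}
Take families $\mc I$ in $[1,n]$ and $\mc L$ in $[n,\infty)$, and put $\sigma=\|x\|_{\mc I}^2+\|x\|_{\mc L}^2$. Adding $\{n\}$ to either family if necessary, we may assume that $n$ belongs to some $I\in\mc I$ and to some $L\in\mc L$. Write
\[
v=x(n),\qquad I^*(x)=u+v,\qquad L^*(x)=v+w.
\]
Keep all the other members of $\mc I$ and $\mc L$, and replace the pair $I,L$ by $I\cup L$, or by $I\setminus\{n\}$ and $L$, or by $I$ and $L\setminus\{n\}$, discarding empty sets. This gives three families, whose sums of squares are respectively
\[
\sigma-v^2+2uw,\qquad \sigma-v^2-2uv,\qquad \sigma-v^2-2vw.
\]
The product of $uw$, $-uv$ and $-vw$ is $(uvw)^2\ge0$, so one of them is non-negative. Hence $\sigma-v^2\le\|x\|_J^2$. Now take the supremum over $\mc I$ and $\mc L$.
\end{proof}

\subsection{The characterization}

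\begin{theorem}\label{t:J}
The extreme points of $B_J$ are exactly the vectors $x\in J$ with $\|x\|_J=\|x\|_2=1$.
\end{theorem}

\begin{proof}
If $\|x\|_J=\|x\|_2=1$, then $x$ is extreme in $B_{\ell_2}$, and therefore in the smaller set $B_J$.

Conversely, let $x\in\Ext(B_J)$, so that $\|x\|_J=1$. For $n\ge0$ put $\lambda_n=\|x|_{[1,n]}\|_J^2$ and $\rho_n=\|x|_{(n,\infty)}\|_J^2$. We claim that
\begin{equation}\label{eq:cut}
\lambda_n+\rho_n\ge1.
\end{equation}
This is clear for $n=0$. If it fails for some $n\ge1$, then for small $t>0$ both vectors $y=x\pm t(e_n-e_{n+1})$ satisfy
\[
\|y|_{[1,n]}\|_J^2+\|y|_{(n,\infty)}\|_J^2<1.
\]
Let $\mc I$ be a family. If one of its members contains both $n$ and $n+1$, then $\|y\|_{\mc I}=\|x\|_{\mc I}\le1$. Otherwise each member lies in $[1,n]$ or in $(n,\infty)$, and $\|y\|_{\mc I}<1$. So both vectors lie in $B_J$, which is impossible since $x$ is extreme. This proves \eqref{eq:cut}.

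By Lemma \ref{l:overlap} and \eqref{eq:cut}, for $n\ge1$,
\[
\lambda_n+\rho_{n-1}\le1+x(n)^2\le\lambda_{n-1}+\rho_{n-1}+x(n)^2.
\]
Thus $\lambda_n-\lambda_{n-1}\le x(n)^2$. Summing and using \eqref{eq:cut} again,
\begin{equation}\label{eq:sum}
1\le\lambda_n+\rho_n\le\sum_{k=1}^nx(k)^2+\rho_n.
\end{equation}
Since $\rho_n\to0$, we get $1\le\|x\|_2\le\|x\|_J=1$.
\end{proof}

\section{The bidual and the extreme points of $B_{J^{**}}$}\label{s:bidual}

\subsection{The norm}
Let $u_1=e_1$ and $u_n=e_n-e_{n-1}$ for $n>1$. The map $x\mapsto(\sum_{k\ge n}x(k))_n$ is an isomorphism of $J$ onto James' original space which takes $(u_n)$ to the unit vectors. Hence $(u_n)$ is a shrinking basis of $J$ (\cite{J}, \cite[Example 1.d.2]{LT}), with coordinate functionals $u_n^*=[n,\infty)^*$. For any scalars $a_i$,
\begin{equation}\label{eq:partial}
\sum_{i=1}^na_iu_i=\sum_{k<n}(a_k-a_{k+1})e_k+a_ne_n,
\end{equation}
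so (J3) shows that this basis is monotone.

We use the following classical fact \cite[Proposition 1.b.2]{LT}. If $(u_n)$ is a monotone shrinking basis of $X$, then $x^{**}\mapsto(x^{**}(u_n^*))_n$ is an isometry of $X^{**}$ onto the space of scalar sequences $(a_n)$ for which the norm $\sup_n\|\sum_{i\le n}a_iu_i\|$ is finite.

Let $\omega+1=\N\cup\{\omega\}$, with $\omega$ as the last element. For $x\colon\omega+1\to\R$ with $x|_\N\in J$, let $\|x\|_{**}$ be the supremum of $\|x\|_{\mc I}$ over all families of intervals of $\omega+1$.

\begin{proposition}\label{p:bidual}
The space of these functions, with the norm $\|\cdot\|_{**}$, is isometric to $J^{**}$. The unit vector at $n\in\N$ corresponds to $e_n$, and the one at $\omega$ to $e_\omega=w^*\text{-}\lim e_n$.
\end{proposition}

\begin{proof}
Given $x$, put $a_n=\sum_{p\in[n,\omega]}x(p)$. By \eqref{eq:partial} and (J2), the distance from $\sum_{i\le n}a_iu_i$ to $x_n=\sum_{k<n}x(k)e_k+x(\omega)e_n$ tends to $0$. Moreover $\|x_n\|_J=\|x|_{[1,n)\cup\{\omega\}}\|_{**}\to\|x\|_{**}$, again by (J2). By monotonicity, $\sup_n\|\sum_{i\le n}a_iu_i\|_J=\|x\|_{**}$.

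Conversely, if this supremum is finite for a sequence $(a_n)$, then \eqref{eq:partial} shows that $x(k)=a_k-a_{k+1}$ defines an element of $J$. Thus $x(\omega)=\lim a_n$ exists, and $(a_n)$ arises from $x$ as above. The last assertion follows by evaluating at the functionals $u_n^*$.
\end{proof}

\subsection{The extreme points}

\begin{theorem}\label{t:bidual}
A vector $x=\sum_{n\in\N}x(n)e_n+x(\omega)e_\omega\in S_{J^{**}}$ is an extreme point of $B_{J^{**}}$ if and only if $\sum_{p\in\omega+1}x(p)^2=1$.
\end{theorem}

\begin{proof}
Sufficiency follows from $B_{J^{**}}\subset B_{\ell_2(\omega+1)}$. For necessity, the proofs of Lemma \ref{l:overlap} and of \eqref{eq:sum} apply word for word, with $[n,\omega]$ and $(n,\omega]$ in place of $[n,\infty)$ and $(n,\infty)$. Now $\rho_n=\|x|_{(n,\omega]}\|_{**}^2\to x(\omega)^2$, by (J2) and the triangle inequality. So \eqref{eq:sum} gives $1\le\sum_px(p)^2\le\|x\|_{**}^2=1$.
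\end{proof}

\section{The extreme points of $B_{J^*}$}\label{s:dual}

We use two standard theorems on a compact convex set $K$ in a locally convex space \cite[Theorems 3.23 and 3.25]{R}. The set $K$ is the closed convex hull of $\Ext(K)$ (Krein--Milman), and every closed subset of $K$ whose closed convex hull is $K$ contains $\Ext(K)$ (Milman).

\begin{definition}
Let $\mc D$ be the set of functionals $\sum_{i\in F}\alpha_iI_i^*$, where $\{I_i\}_{i\in F}$ is a family and $\sum_i\alpha_i^2\le1$. The \emph{runs} of $f\in J^*$ are the maximal intervals on which $n\mapsto f(e_n)$ is constant; that constant is the \emph{value} of the run.
\end{definition}

By the Cauchy--Schwarz inequality these series converge and $\mc D\subset B_{J^*}$. The runs of $f$ partition $\N$. Merging adjacent intervals with equal coefficients, we see that $f\in\mc D$ if and only if the sum $q(f)$ of the squared values of its runs is at most $1$. In that case $f$ has a representation as above in which the intervals are its runs.

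\begin{lemma}\label{l:D}
$\Ext(B_{J^*})\subset\mc D$.
\end{lemma}

\begin{proof}
We have
\[
q(f)=f(e_1)^2+\sum_{n\ge2}f(e_n)^2\,\mathbf 1_{\{f(e_n)\ne f(e_{n-1})\}}.
\]
Each term is non-negative and $w^*$-lower semicontinuous, so $\mc D$ is $w^*$-closed. Also $\|x\|_J=\sup_{f\in\mc D}f(x)$ for all $x\in J$. By the Hahn--Banach theorem, $B_{J^*}$ is the $w^*$-closed convex hull of $\mc D$, and Milman's theorem applies.
\end{proof}

If $\|z\|_J=\|z\|_2$, then testing $z$ on an interval $I$ together with all singletons outside $I$ gives
\begin{equation}\label{eq:npr}
I^*(z)^2\le\|z|_I\|_2^2.
\end{equation}

\begin{proposition}\label{p:nec}
Every $x^*\in\Ext(B_{J^*})$ can be written as $\sum_{i\in F}\alpha_iI_i^*$, where all $\alpha_i\neq0$, $\sum_i\alpha_ie_i\in\Ext(B_J)$, and $\bigcup_iI_i$ is an interval.
\end{proposition}

\begin{proof}
By Lemma \ref{l:D}, $x^*=\sum_i\alpha_iI_i^*$, where the $I_i$ are the runs of $x^*$ and $\alpha=\sum_i\alpha_ie_i\in B_{\ell_2}$. Choose $x_m\in B_J$ with $x^*(x_m)\to1$. By (J3), $b_m=\sum_iI_i^*(x_m)e_i$ lies in $B_J\subset B_{\ell_2}$, and $\langle\alpha,b_m\rangle\to1$. Hence $\|\alpha\|_2=1$ and $\|\alpha-b_m\|_2\to0$. By (J1), $\|\alpha\|_J=1$, so $\alpha\in\Ext(B_J)$.

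Suppose that $\alpha_i=0$ for a run that is neither the first nor the last. Then $\alpha_{i-1}$ and $\alpha_{i+1}$ are non-zero, and they have opposite signs by \eqref{eq:npr} applied to $\alpha$ on $[i-1,i+1]$. The functionals $x^*+\alpha_{i-1}I_i^*$ and $x^*+\alpha_{i+1}I_i^*$ are obtained by joining $I_i$ to one of its neighbours, so they belong to $\mc D$. But $x^*$ lies strictly between them, a contradiction. Thus only the first and the last run can have value $0$. Deleting such runs does not change $\|\alpha\|_J$ or $\|\alpha\|_2$, and gives the required representation.
\end{proof}

The converse depends on the following inequality.

\begin{lemma}\label{l:end}
Suppose that $\|z\|_J=\|z\|_2=1$, $f\in\mc D$ and $f(z)=1$. Let $L$ be a run of $f$, with value $\beta$. Then $\beta^2=\|z|_L\|_2^2$. If $k$ is the first or the last point of $L\cap\supp(z)$, then
\[
z(k)\beta\ge z(k)^2.
\]
\end{lemma}

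\begin{proof}
Let $L_j$ be the runs of $f$ and $\beta_j$ their values. The sequences $(\beta_j)$ and $(L_j^*(z))$ lie in $B_{\ell_2}$ and have inner product $1$, so they are equal and have norm one. By \eqref{eq:npr}, $\beta_j^2\le\|z|_{L_j}\|_2^2$. Both sides sum to $1$, so equality holds for every $j$.

Now $\beta-z(k)$ is the sum of $z$ over the interval $L\cap(k,\infty)$ if $k$ is first, and over $L\cap[1,k)$ if $k$ is last. Hence \eqref{eq:npr} gives $(\beta-z(k))^2\le\beta^2-z(k)^2$, which is the stated inequality.
\end{proof}

\begin{proposition}\label{p:suff}
Let $x^*=\sum_{i\in F}\alpha_iI_i^*$, where all $\alpha_i\neq0$, $\sum_i\alpha_ie_i\in\Ext(B_J)$, and $\bigcup_iI_i$ is an interval. Then $x^*\in\Ext(B_{J^*})$.
\end{proposition}

\begin{proof}
Let $Z$ be the set of vectors $z=\sum_i\alpha_ie_{k_i}$ with $k_i\in I_i$ for all $i$. By Theorem \ref{t:J} and (J3), $x^*\in\mc D$ and each $z\in Z$ satisfies $\|z\|_J=\|z\|_2=x^*(z)=1$. Put
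\begin{align*}
E_0&=\{f\in B_{J^*}: f(z)=1\text{ for all }z\in Z\},\\
E_n&=\{f\in E_{n-1}: f(e_n)=x^*(e_n)\}\qquad(n\ge1).
\end{align*}
These sets are convex and $w^*$-compact, and their intersection is $\{x^*\}$. So it suffices to show that each is a face of $B_{J^*}$. This is clear for $E_0$. Assume that $E_{n-1}$ is a face. We shall find $c\ne0$ such that
\begin{equation}\label{eq:side}
c\,f(e_n)\ge c\,x^*(e_n)\qquad\text{for all }f\in E_{n-1}\cap\mc D.
\end{equation}
Since $\Ext(E_{n-1})\subset\Ext(B_{J^*})\subset\mc D$, the Krein--Milman theorem extends \eqref{eq:side} to all of $E_{n-1}$. Then $E_n$ is the set where $f\mapsto cf(e_n)$ attains its minimum on $E_{n-1}$, and so it is a face.

To prove \eqref{eq:side}, let $f\in E_{n-1}\cap\mc D$, and let $L$ be the run of $f$ containing $n$. Its value is $\beta=f(e_n)$. There are two cases.

\emph{The point $n$ belongs to some $I_i$.} Take $c=\alpha_i$, and choose $z\in Z$ with $k_i=n$. If $L$ contained some $k_j<n$, then $\beta=f(e_{k_j})=x^*(e_{k_j})=\alpha_j$, whereas Lemma \ref{l:end} gives $\beta^2\ge\alpha_j^2+\alpha_i^2>\alpha_j^2$. So $n$ is the first point of $L\cap\supp(z)$, and the lemma gives $c\beta\ge\alpha_i^2=c\,x^*(e_n)$.

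\emph{The point $n$ lies outside $\bigcup_iI_i$.} As this union is an interval, either $n$ precedes $I_1$, or $F=\{1,\dots,d\}$ and $n$ follows $I_d$. Take $c=\alpha_1$ or $c=\alpha_d$ accordingly, and any $z\in Z$. If $L$ misses $\supp(z)$, then $\beta=0$ by Lemma \ref{l:end}. Otherwise $k_1$ is the first, respectively $k_d$ is the last, point of $L\cap\supp(z)$, and the lemma gives $c\beta\ge c^2$. In either event $c\beta\ge0=c\,x^*(e_n)$.
\end{proof}

Propositions \ref{p:nec} and \ref{p:suff} together give the theorem of Argyros and Gonz\'alez.

\begin{theorem}\label{t:dual}
The extreme points of $B_{J^*}$ are exactly the functionals $\sum_{i\in F}\alpha_iI_i^*$, with $\{I_i\}_{i\in F}$ a family and all $\alpha_i\ne0$, such that
\begin{enumerate}
\item $\sum_{i\in F}\alpha_ie_i$ is an extreme point of $B_J$, and
\item the union of the $I_i$ is an interval of $\N$.
\end{enumerate}
\end{theorem}

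\end{document}
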